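\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Fluctuations of the melting front\\ for internal DLA in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study internal diffusion limited aggregation in continuous time. Random walks are injected at the origin of $\Z^d$ by a Poisson source. They all move at once, each until it finds an empty site. Gravner and Quastel proved that in the plane, with a source of unit rate, the cluster is asymptotically a disc of radius $K\sqrt t$, where $K$ comes from the one-phase Stefan problem. We show that the largest error in this shape theorem up to time $t$ has exact order $\log t$. In dimension three or more, with a source tuned to the diffusive scale, the exact order is $\sqrt{\log t}$. The proofs rest on a discrete mean value theorem for a growing ball, and on an auxiliary process in which walks that outrun this ball must wait for it.
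\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $a>0$, and set $\Lambda(t)=at^{d/2}$. Particles, called explorers, are born at the origin of $\Z^d$ at the times of a Poisson process with intensity $d\Lambda$. They move independently, jumping to each neighbouring site at rate one. An explorer \emph{settles}, and never moves again, as soon as it stands on a site where no explorer has settled before. The cluster $A(t)$ is the set of sites holding a settled explorer at time $t$. One may think of $\Z^d$ as ice, of an explorer as a unit of heat, and of $A(t)$ as the melted region.

In the \emph{sequential} model, due to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}, an explorer starts only after the previous one has settled. Lawler, Bramson and Griffeath \cite{LBG} proved that its cluster is asymptotically a ball, and Lawler \cite{L95} gave the first polynomial bound on the error. Asselah and Gaudilli\`ere \cite{AG1,AG2}, and independently Jerison, Levine and Sheffield \cite{JLS1,JLS2}, then bounded the error at radius $n$ by $C\log n$ in the plane and by $C\sqrt{\log n}$ for $d\ge3$. The second bound is sharp \cite{AG3}. Sharpness of the first was conjectured in \cite{AG3} and is listed as open in \cite{BSY}.

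The model with simultaneous explorers has a different macroscopic law. Let $v_d$ be the volume of the unit ball, and define $K>0$ and $r(t)$ by
\begin{equation}\label{K}
a\,e^{-K^2/4}=v_dK^d,\qquad r(t)=K\sqrt t .
\end{equation}
Then $r(t)$ is the radius of the front in the self-similar solution of the one-phase Stefan problem with source $d\Lambda$. Gravner and Quastel \cite{GQ} derived the Stefan problem as a hydrodynamic limit. For $d=2$ and $a=1$ they proved that $A(t)$ is asymptotically the disc of radius $r(t)$, which settled a conjecture of Lawler, Bramson and Griffeath. To our knowledge, no bound on the error better than $o(\sqrt t)$ has been obtained since. The results on the sequential model do not give one, because only a fraction $e^{-K^2/4}$ of the explorers is settled at any large time.

To state our results, we define the inner and outer errors
\[
\delta_I(t)=r(t)-\min\{|x|:x\notin A(t)\},\qquad
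\delta_O(t)=\max\{|x|:x\in A(t)\cup\{0\}\}-r(t),
\]
their running maximum, and the scale of fluctuations:
\[
\cE(t)=\sup_{s\le t}\max\big(\delta_I(s),\delta_O(s)\big),\qquad
\varphi(t)=\begin{cases}\log t,& d=2,\\ \sqrt{\log t},& d\ge3.\end{cases}
\]

\begin{theorem}\label{upper}
For every $p>0$ there is a constant $C$ such that $P(\cE(t)>C\varphi(t))\le t^{-p}$ for all large $t$. In particular, there is a constant $C$ such that almost surely, for all large $t$,
\[
\{x\in\Z^d:|x|<K\sqrt t-C\varphi(t)\}\subset A(t)\subset\{x\in\Z^d:|x|\le K\sqrt t+C\varphi(t)\}.
\]
\end{theorem}

This order cannot be improved in any dimension.

\begin{theorem}\label{lower}
We have $\displaystyle\lim_{\eps\downarrow0}\limsup_{t\to\infty}P\big(\cE(t)\le\eps\varphi(t)\big)=0$. Consequently, almost surely,
\[
0<\limsup_{t\to\infty}\frac{\max(\delta_I(t),\delta_O(t))}{\varphi(t)}<\infty .
\]
\end{theorem}

Let us recall the classical approach and explain what has to change. In \cite{LBG} one restarts a walk from each site of the cluster, and compares the visits to a site $z$ made by free walks with those made by restarted walks. In \cite{AG1,AG2} the comparison is made through exponential moments. In \cite{JLS1} it is replaced by a martingale built from a harmonic function. In our model the contribution of a site depends on the time at which it is filled. A site filled too early contributes too much, so a direct comparison seems to require the outer bound before the inner one.

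We avoid this circle by using Green's function of the growing ball, integrated in time. This function of space and time has three useful features.
\begin{itemize}
\item At a given site, it is constant until the ball reaches that site. Filling the site early therefore has no effect.
\item It solves the backward heat equation inside the ball and is a subsolution outside, apart from its pole.
\item It satisfies a mean value property with an error of the size of one lattice layer (Theorem \ref{mean}).
\end{itemize}
We multiply its values over all explorers to obtain a supermartingale. For a site at depth $m$ behind the front, the mean value is of order $m^2$. The variance term is at most of order $m^2\log t$ in the plane, and $m^2$ otherwise. This is the origin of $\varphi$.

The outer bound also requires excluding thin tentacles. Lemma A of \cite{JLS1} does this for the sequential model. We give a proof that never orders the moves of the explorers. It uses the randomised stopping, or flashing, of \cite{AG0}. For Theorem \ref{lower} we average many product martingales and compute a second moment, as in Kahane's multiplicative chaos \cite{Kah}.

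Two questions are left open.
\begin{itemize}
\item Does the lower bound hold at a fixed time, and not only for the running maximum?
\item Does Theorem \ref{upper} hold for the zero-range dynamics considered in \cite{GQ}?
\end{itemize}

Section \ref{s2} collects notation and random walk estimates. Section \ref{s3} introduces the auxiliary process and the product martingales. Section \ref{s4} contains the mean value theorem and the estimate on tentacles. Theorems \ref{upper} and \ref{lower} are proved in Section \ref{s5}. The Appendix constructs a lattice approximation of the Stefan solution.

\section{Notation and basic tools}\label{s2}

\subsection{Notation}

Constants $c,C>0$ depend only on $d$ and $a$ unless stated otherwise, and may change from line to line. We write $B(z,\rho)=\{x\in\Z^d:|x-z|<\rho\}$, and $\one_z$ for the indicator of $\{z\}$. Set
\[
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad \cL=\partial_s+\Delta .
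\]
Under $P_x$, $X$ is the walk with generator $\Delta$ started at $x$, and $p_s(x)=P_0(X_s=x)$. Let $L(t)=\max(1,\log t)$ if $d=2$, and $L(t)=1$ if $d\ge3$. Thus $\varphi(t)^2=L(t)\log t$ for $t\ge e$.

For $k\in\R$ we define a growing ball, and the time at which it reaches $x$:
\[
D^k_s=B(0,r(s)+k),\qquad t^k_x=\inf\{s\ge0:x\in D^k_s\}.
\]
Let $T_x$ be the time at which $x$ joins the cluster, and let $\cI(t)=\sup_{s\le t}\delta_I(s)\ge0$. The definitions give
\begin{equation}\label{late}
\cI(t)\le\ell\ \text{ and }\ t_x^{-\ell}<t\quad\Longrightarrow\quad T_x\le t_x^{-\ell}.
\end{equation}
Note also that $A(t)$ is connected, and that every site visited by an explorer up to time $t$ belongs to $A(t)$.

\subsection{Random walk estimates}

We use the following standard facts.
\begin{itemize}
\item[(F1)] For an integer $\rho\ge1$, the walk started at $y$ leaves $B(y,\rho)$ through any given site with probability at most $C\rho^{1-d}$ \cite[Lemma 1.7.4]{L91}.
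\item[(F2)] For $\rho\ge1$, the exit time from a ball of radius $\rho$ exceeds $u$ with probability at most $Ce^{-cu/\rho^2}$. From the centre, it exceeds $c\rho^2$ with probability at least $1/2$.
\item[(F3)] For $d\ge3$, Green's function is at most $C(1+|x|)^{2-d}$. For $d=2$, the potential kernel satisfies $\Delta\mathfrak a=\one_0$ and $\mathfrak a(x)=\frac1{2\pi}\log(1+|x|)+O(1)$ \cite[Chapter 4]{LL}.
\item[(F4)] Let $\bar p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Then $|p_s(x)-\bar p_s(x)|\le C|x|^{-d-2}$ for all $s>0$ and $x\neq0$. For $s\ge|x|$ this follows from the local limit theorem \cite[Section 2.1]{LL}; for $s<|x|$ both kernels are at most $Ce^{-c|x|}$. Also, $p_s(x)\ge cs^{-d/2}$ when $s\ge\max(1,|x|^2)$.
\end{itemize}

For $R\ge2$, let $G_R(z,x)$ be the expected time spent at $x$ by the walk from $z$ before it leaves $B(0,R)$. It is symmetric. For $z\in B(0,R)$ we write
\[
\delta(z)=R+1-|z|\ge1 .
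\]

\begin{lemma}\label{green}
For $x,z\in B(0,R)$,
\begin{equation}\label{G}
G_R(z,x)\le C\min\Big(L(R),\ \frac{\delta(z)}{(1+|x-z|)^{d-1}},\ \frac{\delta(z)\delta(x)}{(1+|x-z|)^{d}}\Big).
\end{equation}
Consequently $\sum_xG_R(z,x)^2\le C\delta(z)^2L(R)$, and for $z\ne z'$,
\begin{equation}\label{GG}
\sum_xG_R(z,x)G_R(z',x)\le C\delta(z)\delta(z')\times
\begin{cases}\log(4R/|z-z'|),&d=2,\\ |z-z'|^{2-d},&d\ge3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We start from the bound
\begin{equation}\label{base}
G_R(y,x)\le\begin{cases}C+C\log\big(1+\frac{\delta(x)}{1+|y-x|}\big),&d=2,\\ C(1+|y-x|)^{2-d},&d\ge3.\end{cases}
\end{equation}
For $d\ge3$ this is (F3). For $d=2$, pick a site $x^*$ with $|x^*|\ge R+1+\delta(x)$ and $|x^*-x|\le4\delta(x)$. The function $y\mapsto\mathfrak a(y-x^*)-\mathfrak a(y-x)$ has Laplacian $-\one_x$ in $B(0,R)$, and is at least $-C$ on the outer boundary. The maximum principle gives \eqref{base}.

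Next, let $\tau$ be the exit time from $B(0,R)\cap B(z,\rho)$, with $\rho\ge\delta(z)$. Let $e$ be a unit vector with $z\cdot e=|z|$, and put $Y=R+1-X\cdot e$. Then $Y$ is a martingale, $Y_0=\delta(z)$, and $0\le Y_\tau\le3\rho$. Optional stopping gives
\[
E_z|X_\tau-z|^2=2dE_z\tau=dE_z(Y_\tau-Y_0)^2\le3d\rho\,\delta(z).
\]
Hence $P_z(|X_\tau-z|\ge\rho)\le C\delta(z)/\rho$, a bound which is trivial for $\rho<\delta(z)$. By the strong Markov property, if $|x-z|\ge4$,
\begin{equation}\label{step}
G_R(z,x)\le\frac{C\delta(z)}{|x-z|}\max\big\{G_R(y,x):|y-x|\ge|x-z|/4\big\}.
\end{equation}

The first bound in \eqref{G} follows from \eqref{base}. So does the second when $|x-z|\le4\delta(z)$, by symmetry. Otherwise $\delta(x)\le2|x-z|$, and we insert \eqref{base} in \eqref{step}. The third bound follows by inserting the second, with pole $x$, in \eqref{step}. Summing the second bound gives the two consequences.
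\end{proof}

\section{The confined process}\label{s3}

\subsection{Construction and coupling}

Let $h\in[0,\infty]$. The \emph{confined walk} of width $h$ jumps to each neighbour at rate one while it stands in $D^h_s$, and waits otherwise. In the \emph{confined process} of width $h$, each explorer follows an independent confined walk until it settles. The value $h=\infty$ gives the original model. We let each walk continue after its explorer has settled, and we use the filtration generated by the births and the walks.

\begin{lemma}\label{couple}
If $m<h$, the event $\{\cE(t)\le m\}$ has the same probability for the confined process of width $h$ and for the original model.
\end{lemma}

\begin{proof}
Use the same births and the same jump clocks. The two processes agree up to and including the first time $s$ at which an unsettled explorer stands outside $D^h_s$. That explorer stands on a site of $A(s)$, so $\delta_O(s)\ge h$ in both.
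\end{proof}

\subsection{Product martingales}

Fix $t$ and a bounded measurable function $f:[0,t]\to[-1,\infty)$. Suppose that each explorer $i$, born at time $b_i\le t$, carries an adapted \emph{weight} $M_i(s)\ge0$ for $b_i\le s\le t$. We assume that the weights have finite variation and are bounded by a common constant, that $M_i$ jumps only when explorer $i$ does, and that $M_i(b_i)=1+f(b_i)$. Set
\begin{equation}\label{Z}
Z_s=\exp\Big(-\int_0^sf\,d\Lambda\Big)\prod_{i:\,b_i\le s}M_i(s).
\end{equation}

\begin{lemma}\label{product}
Let $\tau\le t$ be a stopping time. If the weights stopped at $\tau$ are supermartingales, then $EZ_\tau\le1$. If they are martingales, then $EZ_\tau=1$.
\end{lemma}

\begin{proof}
Let $N_s$ count the births. No two jumps or births are simultaneous, so the product rule gives
\[
dZ_s=Z_{s-}f(s)\,(dN_s-d\Lambda(s))+\sum_{i:\,b_i<s}Z^{(i)}_{s-}\,dM_i(s),
\]
where $Z^{(i)}\ge0$ is \eqref{Z} without the factor $M_i$. Thus $Z$, stopped at $\tau$, is a local supermartingale, or a local martingale. It is bounded by $\lambda^{N_t+1}$ for some constant $\lambda$, and this variable is integrable.
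\end{proof}

\section{Estimates on the growing ball}\label{s4}

\subsection{A discrete mean value theorem}\label{s41}

Fix $t>0$ and $h\in[0,\infty)$ with $R:=r(t)+h\ge2$. Fix also a set $\Xi$ that is empty or consists of one site. We run a walk from $y\in B(0,R)\setminus\Xi$ while the ball shrinks back in time, and put
\[
\sigma=t\wedge\inf\{u\ge0:X_u\notin D^h_{t-u}\setminus\Xi\},\qquad
\psi_y(x,s)=E_y\int_0^{\sigma\wedge(t-s)}\one_x(X_u)\,du .
\]
For $s>t$ we set $\psi_y(x,s)=0$. Identities involving $\cL$ are meant for almost every $s<t$.

\begin{lemma}\label{psi}
\begin{itemize}
\item[(i)] The function $s\mapsto\psi_y(x,s)$ is Lipschitz, nonincreasing, and constant on $[0,t^h_x]$. Moreover $0\le\psi_y(x,s)\le G_R(y,x)$.
\item[(ii)] If $x\in D^h_s\setminus\Xi$, then $\cL\psi_y(x,s)=-\one_y(x)$.
\item[(iii)] If $\Xi=\emptyset$, then $\cL\psi_y(x,s)\ge-\one_y(x)$ for every $x$.
\end{itemize}
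\end{lemma}

\begin{proof}
Write $\psi_y(x,s)=\int_s^tg(x,s')\,ds'$, where $g(x,s)=P_y(X_{t-s}=x,\ t-s<\sigma)$. This gives (i). If $x\in D^h_s\setminus\Xi$, then $\Delta g=-\partial_{s'}g$ at $(x,s')$ for almost every $s'\in(s,t)$. Integrating,
\[
\Delta\psi_y(x,s)=g(x,s)-\one_y(x),
\]
which is (ii). For (iii), it remains to consider $s<s^*:=t^h_x\wedge t$. Then $\partial_s\psi_y(x,s)=0$, and (i) gives $\Delta\psi_y(x,s)\ge\Delta\psi_y(x,s^*)$. The last quantity vanishes if $s^*=t$. Otherwise it is at least $-\one_y(x)$, by the display and continuity.
\end{proof}

We wish to compare the mass that $\psi_y$ receives from the source with its sum over the growing ball. For $k\in\R$, define
\[
\mu_y(k)=\int_0^t\psi_y(0,s)\,d\Lambda(s)-\sum_{x}\psi_y(x,t^k_x).
\]
The answer involves a function $w$, constructed in the Appendix, that approximates the time integral of the Stefan temperature.

\begin{proposition}\label{barrier}
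There is a function $w:\Z^d\times[0,\infty)\to\R$, absolutely continuous in time, with the following properties. Write $m=r(s)-|x|$.
\begin{itemize}
\item[(i)] If $m\le0$, then $w(x,s)=0$. If $m>0$, then $w(x,s)\ge cm^2-C$. If $0<m\le r(s)/2$, then $w(x,s)\le Cm^2+C$.
\item[(ii)] For almost every $s$,
\[
\big|(\partial_s-\Delta)w(x,s)-\Lambda(s)\one_0(x)+\one_{D^0_s}(x)\big|\le C(1+s^{-1/2})\one_{\{|m|\le2\}} .
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{mean}
Uniformly in $t,h,\Xi,y$ and $k\in\R$,
\[
\mu_y(k)\le w(y,t)+C\delta(y)(1+|k|).
\]
If $\Xi=\emptyset$, we also have $\mu_y(0)\ge w(y,t)-C\delta(y)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: time spent in a moving layer.} Let $\xi_u=r(t-u)+h-|X_u|$. Then $\xi_0=\delta(y)-1$, and $\xi_u\ge-1$ for $u\le\sigma$. We claim that for every $b\in\R$,
\begin{equation}\label{layer}
E_y\int_0^\sigma\one_{\{\xi_u\in[b,b+1]\}}\,du\le6d\,\delta(y).
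\end{equation}
Define $f$ by $f(-1)=0$, with $f'$ equal to $1$ up to $b-1$, affine on $[b-1,b+2]$, and equal to $0$ afterwards. It is concave and nondecreasing, and $0\le f(\xi)\le\xi+1$ for $\xi\ge-1$.

The increments $j=|x'|-|x|$, for $x'\sim x$, have a nonnegative sum by convexity. All of them satisfy $|j|\le1$. One of them, obtained by enlarging a largest coordinate, is at least $d^{-1/2}$. Now $f(\xi-j)-f(\xi)\le-jf'(\xi)$, with an additional term $-j^2/6$ when $\xi\in[b,b+1]$. Since $r(t-u)$ decreases, the drift of $f(\xi_u)$ is at most $-\frac1{6d}\one_{\{\xi_u\in[b,b+1]\}}$. Optional stopping gives \eqref{layer}.

\textbf{Step 2: Dynkin's formula.} By Fubini's theorem,
\[
\mu_y(k)=E_y\int_0^\sigma\Big(\Lambda(t-u)\one_0(X_u)-\one_{D^k_{t-u}}(X_u)\Big)du .
\]
So \eqref{layer} gives $|\mu_y(k)-\mu_y(0)|\le C\delta(y)(1+|k|)$. On the other hand,
\[
w(y,t)-E_y\,w(X_\sigma,t-\sigma)=E_y\int_0^\sigma(\partial_s-\Delta)w(X_u,t-u)\,du .
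\]
By Proposition \ref{barrier}(ii) and \eqref{layer}, the right side differs from $\mu_y(0)$ by at most $C\delta(y)+C\int_0^1s^{-1/2}ds$. Finally, $w(X_\sigma,t-\sigma)$ vanishes unless $X_\sigma\in\Xi$, and it is always at least $-C$.
\end{proof}

\subsection{Thin tentacles}

In this subsection we fix a site $\zeta$ and write $B_j=B(\zeta,j)$. The next lemma is a version for thin shells of \cite[Lemma 1.6]{AG2}. The random radius in its proof is the flashing device of \cite{AG0}.

\begin{lemma}\label{cross}
There are constants $Q_0,c_*>0$ such that the following holds. Let $1\le\ell\le\min(j,n)$ be integers with $Q:=(\ell^d/n)^{1/(d-1)}\ge Q_0$, and let $V$ be a set of at most $n$ sites. From any $x$ with $|x-\zeta|\ge j-1$, the probability of reaching $B_{j-\ell}$ without first visiting $B_j\setminus V$ is at most $e^{-c_*Q}$.
\end{lemma}

\begin{proof}
For a small constant $\beta$, put $\omega=\lceil(n/\beta\ell)^{1/(d-1)}\rceil$. Then $\ell/\omega\ge\frac12\beta^{1/(d-1)}Q$. If $Q_0$ is large, $B_j\setminus B_{j-\ell}$ therefore contains $I\ge\ell/(12\omega)$ disjoint shells $B_{j-6(i-1)\omega}\setminus B_{j-6i\omega}$. At least half of them contain at most $2n/I\le24\beta\omega^d$ sites of $V$.

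Consider such a shell, and let $y$ be the site at which the walk first enters $B_{j-6i\omega+3\omega}$. Draw an independent radius $\rho$, uniform in $\{\omega,\dots,2\omega-1\}$, and stop the walk when it leaves $B(y,\rho)$. Up to that time it stays in the shell. The stopping site $x'$ determines $\rho$, since $\rho\le|x'-y|<\rho+1$. By (F1), each site is the stopping site with probability at most $C\omega^{-d}$. The walk thus stops outside $V$ with probability at least $1-24C\beta\ge1/2$, if $\beta$ is small. By the strong Markov property, the probability to be estimated is at most $2^{-I/2}$.
\end{proof}

\begin{proposition}\label{tentacle}
Consider the original model. There is $b>0$ such that, for every even $m\ge2$ and $|\zeta|\ge m$,
\[
P\big(T_\zeta<\infty,\text{ and fewer than }bm^d\text{ explorers visit }B_m\text{ by time }T_\zeta\big)\le Ce^{-cm^{\min(2,d-1)}} .
\]
\end{proposition}

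\begin{proof}
We take $b$ small. Until $b$ is fixed in Step 2, constants do not depend on it.

\textbf{Step 1: finding a shell that many explorers cross.} Let $N_j$ be the number of explorers that visit $B_j$ by time $T_\zeta$. It is nondecreasing in $j$. The cluster joins $\zeta$ to $0$, so for integers $j\le m$,
\[
N_j\ge|A(T_\zeta)\cap B_j|\ge j .
\]
For $n$ a power of two, let $\mathcal J_n$ be the interval of integers $j\in[m/2,m]$ with $n/2<N_j\le n$. On the event considered, $\mathcal J_n$ is empty unless $m/2\le n<2bm^d$. Over such $n$, the numbers
\[
\pi_n=(m/n)^{1/d}+\big(n/(bm^d)\big)^{1/(2d)}
\]
have a sum bounded by a constant. Hence $|\mathcal J_n|\ge cm\pi_n$ for some $n$. Since $m\pi_n\ge b^{-1/d}$ is large, we may write $\mathcal J_n=[j-\ell,j]$ with $cm\pi_n\le\ell\le m/2\le n$. Put $Q=(\ell^d/n)^{1/(d-1)}$. The two terms of $\pi_n$ give
\begin{equation}\label{Q}
(nQ)^{d-1}\ge c\,n^{d-3}m^{d+1},\qquad Q\ge c\Big(\frac{m^d}{bn}\Big)^{1/(2d-2)} .
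\end{equation}
The first inequality yields $nQ\ge cm^{\min(2,d-1)}$: use $n\ge m/2$ if $d\ge3$, and $n\le2m^2$ if $d=2$. The second shows that $Q\ge Q_0$ when $b$ is small.

Let $V=A(T_\zeta)\cap B_j$, so that $|V|\le n$. Among the first $n$ explorers to enter $B_j$, more than $n/2$ reach $B_{j-\ell}$ without visiting $B_j\setminus V$.

\textbf{Step 2: a union bound.} Fix deterministic $n,j,\ell,V$ as above. Say that the $k$-th explorer to enter $B_j$ \emph{succeeds} if its walk reaches $B_{j-\ell}$ without first visiting $B_j\setminus V$. Consider the process equal to $e^{-c_*Q}$ before the $k$-th entrance, and to the conditional probability of success from then on. By Lemma \ref{cross} it is a supermartingale. For different $k$, these processes never jump together, so their products are supermartingales too. Hence $q$ prescribed ranks all succeed with probability at most $e^{-c_*Qq}$.

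There are at most $2^n$ sets of ranks, and at most $(Cm^d/n)^n$ choices of $V$. By \eqref{Q},
\[
\log(2Cm^d/n)\le C'b^{1/(2d-2)}Q\le c_*Q/4
\]
for $b$ small enough. So each triple $(n,j,\ell)$ contributes at most $e^{-c_*nQ/4}$. There are at most $Cm^3$ triples.
\end{proof}

\section{Fluctuations of the front}\label{s5}

\subsection{The inner ball}

\begin{proposition}\label{inner}
Consider the confined process of any width in $[0,\infty]$. For $z\in D^0_t$,
\begin{equation}\label{hole}
P(z\notin A(t))\le C\exp\big(-c(r(t)-|z|)^2/L(t)\big).
\end{equation}
Moreover, for $t\ge e$ and $m,\theta\ge0$,
\begin{equation}\label{Itail}
P(\cI(t)>m)\le Ct^{d/2}e^{-cm^2/L(t)},\qquad Ee^{\theta\cI(t)}\le Ce^{C\theta\varphi(t)+C\theta^2L(t)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $m=r(t)-|z|$, which we may assume large. Let $\psi=\psi_z$ be the function of Section \ref{s41} with $h=0$ and $\Xi=\emptyset$. Then $\delta(z)=m+1$. Let $\theta=c_0/L(t)$, with $c_0$ so small that $\theta\psi\le1/2$.

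Give each explorer the weight $1-\theta\psi$, evaluated at its position and the current time, and frozen when it settles. Before $T_z$, no explorer stands at $z$. A moving explorer then has $\cL\psi\ge0$, by Lemma \ref{psi}(iii). A waiting explorer is outside $D^0_s$, so it has $\partial_s\psi=0$. The weights stopped at $T_z$ are thus supermartingales, and $EZ_{t\wedge T_z}\le1$.

At time $t$, unsettled explorers have weight one. The explorer settled at $x$ has weight $1-\theta\psi(x,T_x)\ge1-\theta\psi(x,t^0_x)$, by Lemma \ref{psi}(i). We use $1-u\ge e^{-u-u^2}$ on $[0,1/2]$, Theorem \ref{mean} and Lemma \ref{green}. On $\{T_z>t\}$ we get
\[
\log Z_t\ge\theta\mu_z(0)-\theta^2\sum_xG_R(z,x)^2\ge\theta(cm^2-Cm)-C\theta^2m^2L(t).
\]
For $c_0$ small and $m$ large, this is at least $c'm^2/L(t)$. Markov's inequality gives \eqref{hole}.

If $\cI(t)>m$, then some $z\in D^0_t$ satisfies $t_z^{-m}\le t$ and $z\notin A(t_z^{-m})$. A union bound gives the first inequality in \eqref{Itail}. For $m\ge C\varphi(t)$, its right side is at most $e^{-cm^2/(2L(t))}$. Integrating this tail gives the second inequality.
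\end{proof}

\subsection{The outer ball}

We work with the original model. Let $b$ be as in Proposition \ref{tentacle}. We shall choose a small $\eps$, depending only on $d$ and $a$, and then a large $M$. Let $T$ be large, and let $m$ be an even integer in $[M\varphi(T),2M\varphi(T)]$. Put
\[
h_0=m/\eps,\qquad \tau=\inf\{s:A(s)\not\subset D^{h_0}_s\}.
\]
At time $\tau$ an explorer settles at a site $\zeta$ with $r(\tau)+h_0\le|\zeta|<r(\tau)+h_0+1$.

Fix an integer $1\le n\le T+1$ and a site $\zeta$ with $r(n-1)+h_0\le|\zeta|<r(n)+h_0+1$. Let $N$ be the number of explorers that visit $B(\zeta,m)$ by time $\tau$. We estimate the probability of
\[
F_{n,\zeta}=\{n-1<\tau\le n,\ \ T_\zeta=\tau,\ \ \cI(\tau)\le\eps m,\ \ N\ge bm^d\}.
\]

\paragraph{The test function.} Take $t=n+m^2$, $h=h_0+2m+1$ and $\Xi=\emptyset$ in Section \ref{s41}, and set
\[
\psi=\sum_{y\in B(\zeta,2m)}\psi_y .
\]
Note that $B(\zeta,2m)\subset D^h_n$, and that $r(t)-r(n-1)\le2Km$. So every $y\in B(\zeta,2m)$ has $\delta(y)\le Cm$. For $\eps$ small, it also lies at distance at least $h_0/2$ from $D^0_t$, and $w(y,t)=0$. We need five estimates, whose constants do not depend on $\eps$ or $M$ when $T$ is large.

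\begin{itemize}
\item[(a)] For $x\in B(\zeta,m)$ and $s\le n$, we have $\psi(x,s)\ge\kappa:=c_1m^2$. Indeed, keep only the paths that stay in $B(\zeta,2m)$ and last at most $m^2$. By reversibility, $\psi(x,s)$ is at least the $P_x$-mean of the minimum of $m^2$ and the exit time from $B(\zeta,2m)$. Now use (F2).
\item[(b)] For $x\in D^0_t$, \eqref{G} gives $\psi(x,s)\le Cm^{d+1}h_0^{1-d}\le C\eps m^2$. This is at most $\kappa/2$ for $\eps$ small.
\item[(c)] By Lemma \ref{green}, $\sum_x\psi(x,0)^2\le Cm^{2d+2}L(T)$.
\item[(d)] By Chebyshev's inequality,
\[
\sum_{x\in D^0_t}\psi(x,n-1)\le Cm^d\int_0^{m^2+1}P_0(|X_u|\ge h_0/2)\,du\le C\eps^2m^{d+2}.
\]
\item[(e)] By Theorem \ref{mean},
\[
\int_0^t\psi(0,s)\,d\Lambda(s)-\sum_x\psi(x,t_x^{-\eps m})\le C\eps m^{d+2}.
\]
\end{itemize}

\paragraph{Few explorers come near $\zeta$.} Let $0<\theta\le1/\kappa$. Give each explorer the weight $1+\theta\psi$, frozen when it settles or first visits $B(\zeta,m)$, whichever happens first. Before $\tau$ all explorers stand in $D^h_s$, where $\cL\psi\le0$. Hence $EZ_{\tau\wedge n}\le1$.

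All weights are at least one. On $F_{n,\zeta}$, each of the $N$ visitors of $B(\zeta,m)$ has weight at least
\[
1+\theta\kappa\ge(1+\theta\kappa/2)\,e^{\theta\kappa/4},
\]
by (a). If such a visitor later settles at $x\in D^0_t$, then by (b) the first factor is at least $1+\theta\psi(x,T_x)$. Using \eqref{late}, we obtain on $F_{n,\zeta}$
\[
Z_\tau\ge\exp\Big(\frac{\theta\kappa N}4-\theta\int_0^t\psi(0,s)\,d\Lambda(s)\Big)\prod_{x:\ t_x^{-\eps m}<\tau}\big(1+\theta\psi(x,t_x^{-\eps m})\big).
\]
The sites left out of this product contribute to the sum in (e) at most the quantity in (d). With $\log(1+u)\ge u-u^2$ and (c), this gives
\[
\log Z_\tau\ge\theta m^{d+2}\Big(\frac{c_1b}{4}-C\eps\Big)-C\theta^2m^{2d+2}L(T).
\]
Fix $\eps$ with $C\eps\le c_1b/8$. Take $\theta=c_2/(m^dL(T))$ with $c_2$ small, so that in particular $\theta\kappa\le1$. Then $\log Z_\tau\ge cm^2/L(T)$, and so
\[
P(F_{n,\zeta})\le e^{-cm^2/L(T)} .
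\]

\paragraph{Proof of Theorem \ref{upper}.} If $\cI(T)\le\eps m$ and $\tau>T$, then $\cE(T)\le m/\eps$. If $\cI(T)\le\eps m$ and $\tau\le T$, then either some $F_{n,\zeta}$ occurs, or the event of Proposition \ref{tentacle} occurs for some $\zeta$. There are at most $CT^{1+d/2}$ pairs $(n,\zeta)$. With \eqref{Itail},
\[
P\big(\cE(T)>m/\eps\big)\le CT^{1+d/2}\Big(e^{-cm^2/L(T)}+e^{-cm^{\min(2,d-1)}}\Big).
\]
For $M\ge1$, both exponents are at least $cM\log T$. The bound is therefore less than $T^{-p}$ when $M$ is large. The almost sure statement follows from the Borel--Cantelli lemma along integer times, since $\cE$ is nondecreasing. \qed

\subsection{Optimality of the order of fluctuations}

We now prove Theorem \ref{lower}. Let $\eps\in(0,1)$, let $t$ be large, and put $m=\eps\varphi(t)$. Choose parameters as follows:
\[
\begin{array}{llll}
d\ge3:\quad& h=m+1,\quad&\varrho=r(t)-m-2,\quad&\vartheta=1;\\[2pt]
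d=2:& h=m+10,&\varrho=r(t)+h-5,&\vartheta\in(0,1/4].
\end{array}
\]
By Lemma \ref{couple}, we may work with the confined process of width $h$. Let $R=r(t)+h$ and $J=\lfloor t^{1/8}\rfloor$. For $1\le j\le J$, let $z_j$ be a site nearest to
\[
\varrho\,\big(\cos(2\pi j/J),\ \sin(2\pi j/J),\ 0,\dots,0\big).
\]
Then $\big||z_j|-\varrho\big|<1$, and the $z_j$ are at mutual distance at least $ct^{3/8}$. The number $\delta=\max_j\delta(z_j)$ lies between $m$ and $2m+5$ if $d\ge3$, and is at most $7$ if $d=2$.

\paragraph{Step 1: hitting probabilities.} Let $\chi_j(x,s)$ be the probability that the confined walk started from $x$ at time $s$ visits $z_j$ by time $t$. Let $\chi_{jk}(x,s)$ be the probability that it visits both $z_j$ and $z_k$. Before time $t$, this walk is a time change of $X$ stopped on leaving $B(0,R)$. Hence
\begin{equation}\label{chiG}
\chi_j(x,s)\le\frac{G_R(x,z_j)}{G_R(z_j,z_j)}\le2d\,G_R(x,z_j).
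\end{equation}
With $\Xi=\{z_j\}$ in Section \ref{s41}, we have for $s\le t$
\begin{equation}\label{chipsi}
\chi_j=\one_{z_j}+\sum_{y\sim z_j}\psi_y .
\end{equation}
Indeed, the right side equals $1$ at $z_j$, and equals $\one_{z_j}$ at time $t$. At $x\ne z_j$, Lemma \ref{psi} shows that it is constant in time while $x\notin D^h_s$, and is annihilated by $\cL$ afterwards. These properties characterise $\chi_j$. In particular, $\chi_j$ is nonincreasing in time.

By \eqref{chipsi} and \eqref{late}, followed by Theorem \ref{mean} and Proposition \ref{barrier}(i),
\begin{equation}\label{U}
\int_0^t\chi_j(0,s)\,d\Lambda(s)-\sum_{x\in A(t)}\chi_j(x,T_x)\le\sum_{y\sim z_j}\mu_y(-\cI(t))\le C\delta\,\big(\delta+\cI(t)\big).
\end{equation}

\paragraph{Step 2: the martingales.} For $S=\{j\}$ or $S=\{j,k\}$, give each explorer as weight the conditional expectation of
\[
\prod_{l\in S}\big(1-\vartheta\,\one_{\{\text{its confined walk visits $z_l$ by time $t$}\}}\big),
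\]
frozen when it settles. These weights are martingales. Call $Z^j$ and $Z^{jk}$ the resulting products \eqref{Z} at time $t$. Both have mean one by Lemma \ref{product}.

In $Z^j$, an explorer that has visited $z_j$ has weight $1-\vartheta$. Any other explorer has weight $1-\vartheta\chi_j(x,T_x)$ if it has settled at $x$, and weight $1$ if it is unsettled. Since $1-u\le e^{-u-u^2/2}$ on $[0,1]$, \eqref{U} gives
\begin{equation}\label{Zj}
Z^j\le\exp\Big(C\vartheta\delta\,\big(\delta+\cI(t)\big)-\frac{\vartheta^2}2\sum_{x\in A(t)}\chi_j(x,T_x)^2\Big).
\end{equation}

\paragraph{Step 3: second moments.} By \eqref{Zj} and \eqref{Itail},
\begin{equation}\label{diag}
E[(Z^j)^2]\le\begin{cases}Ct^{C\eps},&d\ge3,\\ Ct^{C\vartheta},&d=2.\end{cases}
\end{equation}

Let $j\ne k$. The weight of an explorer in $Z^{jk}$ is the product of its weights in $Z^j$ and $Z^k$, unless it has settled at some $x$ without visiting $z_j$ or $z_k$. In that case the two quantities are
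\[
1-\vartheta\chi_j-\vartheta\chi_k+\vartheta^2\chi_{jk}\qquad\text{and}\qquad(1-\vartheta\chi_j)(1-\vartheta\chi_k),
\]
evaluated at $(x,T_x)$. The first is at least a positive constant. For $d=2$ this holds because $\vartheta\le1/4$. For $d\ge3$, transience bounds $\chi_j$ and $\chi_k$ away from $1$ at $x$, and one of them is $o(1)$ because $z_j$ and $z_k$ are far apart. The ratio of the second quantity to the first is therefore at most $\exp(C\vartheta^2\chi_j\chi_k)$. Taking the exponential factors in \eqref{Z} into account, and using \eqref{chiG}, we find
\[
Z^jZ^k\le Z^{jk}\exp\Big(\vartheta^2\int_0^t\chi_{jk}(0,s)\,d\Lambda(s)+C\vartheta^2\sum_xG_R(z_j,x)G_R(z_k,x)\Big).
\]
By the strong Markov property, \eqref{chiG} and \eqref{G},
\[
\chi_{jk}(0,s)\le C\delta\,t^{(1-d)/2}\cdot\delta^2|z_j-z_k|^{-d}.
\]
So the integral is at most $C\delta^3t^{-1/4}=o(1)$. By \eqref{GG}, uniformly in $j\ne k$,
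\begin{equation}\label{off}
E[Z^jZ^k]\le(1+o(1))\times\begin{cases}1,&d\ge3,\\ (4R/|z_j-z_k|)^{C\vartheta^2},&d=2.\end{cases}
\end{equation}
Set $W=J^{-1}\sum_jZ^j$, so that $EW=1$.

\paragraph{Step 4: dimension three or more.} For $\eps$ small, \eqref{diag} and \eqref{off} give $\operatorname{Var}W\to0$. On $\{\cE(t)\le m\}$ every $z_j$ belongs to $A(t)$, because $|z_j|<r(t)-m$. So each $z_j$ has been visited, and $W=0$ since $\vartheta=1$. Thus $P(\cE(t)\le m)\le\operatorname{Var}W\to0$.

\paragraph{Step 5: dimension two.} If $j$ and $k$ are at cyclic distance $i$, then $|z_j-z_k|\ge cRi/J$. For $\vartheta$ small, \eqref{diag} and \eqref{off} give
\begin{equation}\label{var}
\limsup_{t\to\infty}\operatorname{Var}W\le2\int_0^{1/2}(C/u)^{C\vartheta^2}du-1\le C'\vartheta^2 .
\end{equation}
We claim that on $\{\cE(t)\le m\}$, for every $j$,
\begin{equation}\label{energy}
\sum_{x\in A(t)}\chi_j(x,T_x)^2\ge c\log t .
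\end{equation}
Assume this for a moment. On the same event, \eqref{Zj} gives
\[
W\le\exp\big(C\vartheta(1+\eps\log t)-c\vartheta^2\log t\big).
\]
This is at most $1/2$ for large $t$, provided $\eps\le c'\vartheta$. By \eqref{var} and Chebyshev's inequality, $\limsup_tP(\cE(t)\le c'\vartheta\log t)\le4C'\vartheta^2$. Letting $\vartheta\downarrow0$ proves the first assertion of Theorem \ref{lower}.

It remains to prove \eqref{energy}. Write $z=z_j$. For $k\in[t^{1/16},t^{1/8}]$, let $\tau_k$ be the exit time from $B(0,R-1)\cap B(z,k)$. Put $s_0=t^{1/3}$ and
\[
H(x)=E_z\int_0^{\tau_k\wedge s_0}\one_x(X_u)\,du\le\frac{C}{1+|x-z|},
\]
where the inequality comes from \eqref{G}. Call $x$ \emph{deep} if $|x|<r(t)-m-1$.

For large $t$ we have $r(t-s_0)>r(t)-1$. On our event, every deep site thus has $T_x\le t-s_0$. Moreover, during $[t-s_0,t]$ the confined walk never waits inside $B(0,R-1)$. By reversibility, for deep $x\in B(z,k)$,
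\begin{equation}\label{chiH}
\chi_j(x,T_x)\ge P_x(X\text{ visits }z\text{ before }\tau_k\wedge s_0)\ge\frac{H(x)}{G_R(z,z)}\ge cH(x).
\end{equation}

To bound the total mass of $H$ from below, consider under $P_z$ the martingale $Y=R-1-X\cdot z/|z|$, for which $3<Y_0<5$. Always $Y_{\tau_k}\le k+6$. If $|X_{\tau_k}-z|<k$, then $|X_{\tau_k}|\ge R-1$, which forces $Y_{\tau_k}\le Ck^2/R\le1$. Hence $P_z(|X_{\tau_k}-z|\ge k)\ge2/(k+6)\ge1/k$, and
\[
4E_z\tau_k=E_z|X_{\tau_k}-z|^2\ge k .
\]
Since $s_0/k^2\ge t^{1/12}$, (F2) gives $\sum_xH(x)=E_z[\tau_k\wedge s_0]\ge k/5$.

For a small constant $\beta$, the sites of $B(z,\beta k)$ carry at most $k/20$ of this mass. At most $Ck(m+1)$ sites of $B(0,R-1)\cap B(z,k)$ are not deep. Those outside $B(z,\beta k)$ carry at most $C(m+1)/\beta=o(k)$. The deep sites of $B(z,k)\setminus B(z,\beta k)$ therefore carry at least $k/10$, and there are at most $Ck^2$ of them. By \eqref{chiH} and the Cauchy--Schwarz inequality, they contribute at least a positive constant to the sum in \eqref{energy}. Letting $k$ run through the powers of $1/\beta$ in $[t^{1/16},t^{1/8}]$ gives at least $c\log t$ disjoint annuli. This proves \eqref{energy}.

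\paragraph{Conclusion.} By Fatou's lemma and the first assertion, the event $\{\cE(t)/\varphi(t)\to0\}$ has probability zero. Since $\varphi$ increases to infinity, this event contains the event on which $\limsup_t\max(\delta_I(t),\delta_O(t))/\varphi(t)\le0$. The upper limit is finite by Theorem \ref{upper}. \qed

\appendix
\section{The Stefan solution on the lattice}

We prove Proposition \ref{barrier}. The function $\gamma$ below is a parabolic analogue of the one used by Levine and Peres \cite{LP} for the divisible sandpile. Set
\[
F(\xi)=\frac a{2v_d}\int_\xi^\infty y^{1-d}e^{-y^2/4}\,dy,\qquad
\alpha=\frac a{2v_d}\int_K^\infty y^{-1-d}e^{-y^2/4}\,dy .
\]
Integrating the derivative of $y^{-d}e^{-y^2/4}$ over $[K,\infty)$, and using \eqref{K}, gives $2d\alpha+F(K)=1$. Also $F'(K)=-K/2$. Define
\[
\gamma(x,t)=\int_0^t\Lambda(t-s)\,p_s(x)\,ds+\alpha|x|^2-F(K)\,t .
\]
Since $\Delta|x|^2=2d$, we have the exact identity
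\begin{equation}\label{heat}
(\partial_t-\Delta)\gamma=\Lambda(t)\one_0-1 .
\end{equation}

\paragraph{Step 1: the continuum profile.} For $x\ne0$, let $\bar\gamma$ be defined like $\gamma$, with $\bar p$ in place of $p$. By (F4),
\begin{equation}\label{approx}
|\gamma(x,t)-\bar\gamma(x,t)|\le C\,(t/|x|^2)^{1+d/2}.
\end{equation}
We have
\[
\int_0^t\Lambda'(t-s)\,\bar p_s(x)\,ds=F(|x|/\sqrt t).
\]
Indeed, both sides vanish as $|x|\to\infty$. Their radial derivatives agree, as the substitution $u=\frac{|x|^2}4(\frac1s-\frac1t)$ shows. Hence $\partial_t\bar\gamma=F(|x|/\sqrt t)-F(K)$. Inside the ball of radius $r(t)$, this is the Stefan temperature. Moreover
\[
\int_0^{|x|^2/K^2}\big(F(|x|/\sqrt s)-F(K)\big)\,ds=|x|^2\int_K^\infty F'(\xi)\,\xi^{-2}\,d\xi=-\alpha|x|^2,
\]
so $\bar\gamma$ vanishes on the front. It follows that $\bar\gamma(x,t)=t\,q(|x|/\sqrt t)$, where
\[
q(\xi)=\int_{\xi^2/K^2}^1\big(F(\xi/\sqrt s)-F(K)\big)\,ds .
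\]
The function $q$ is smooth on $(0,\infty)$ and positive on $(0,K)$. It satisfies $q(K)=q'(K)=0$ and $q''(K)=-2F'(K)/K=1$.

\paragraph{Step 2: bounds on $\gamma$.} Write $m=r(t)-|x|$. By Step 1,
\begin{equation}\label{g1}
|\gamma(x,t)|\le Cm^2+C\qquad\text{if } r(t)/2\le|x|\le2r(t).
\end{equation}
In particular $|\gamma|\le C$ when $|m|\le3$, the case of bounded $t$ being clear by continuity. We also have
\begin{equation}\label{g2}
\gamma(x,t)\ge cm^2-C\qquad\text{if }|x|\le r(t).
\end{equation}
To see this, let $\beta$ be a small constant. For $|x|\ge\beta\sqrt t$, \eqref{g2} follows from Step 1. For $t\le\beta^{-2}$, it follows from $\gamma\ge-t$. In the remaining case, (F4) gives
\[
\gamma(x,t)\ge c\,\Lambda(t/2)\int_{\beta^2t}^{t/2}s^{-d/2}\,ds-t\ge c't\log\frac1{2\beta^2}-t\ge t,
\]
provided $\beta$ is small enough.

\paragraph{Step 3: cutting off at the front.} Define
\[
w(x,t)=\gamma(x,t)\,\min\big(1,\max(m,0)\big).
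\]
Part (i) of Proposition \ref{barrier} follows from \eqref{g1} and \eqref{g2}. We turn to (ii). If $m>2$, then $w=\gamma$ at $x$ and its neighbours for nearby times, and \eqref{heat} applies. If $m<-2$, every term in (ii) vanishes. Suppose finally that $|m|\le2$. Then $\gamma$ is bounded at $x$ and its neighbours. The term $\Lambda(t)\one_0(x)$ is bounded too, because $x=0$ forces $r(t)\le2$. So $\partial_t\gamma$ is bounded, by \eqref{heat}. The time derivative of the cutoff is at most $r'(t)=K/(2\sqrt t)$, and (ii) follows. \qed

\end{document}
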